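\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\def\R{{\mathbb R}}
\def\e{{\varepsilon}}
\def\s{{\sigma}}
\def\d{{\delta}}
\def\l{{\lambda}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}
\newcommand{\step}[1]{\vskip5pt\noindent{\it #1}:}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Pointwise long range scattering for large solutions\\ of the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the repulsive Hartree equation with potential $|x|^{-1}$ in dimension $n\ge2$, for localized data of any size and with no symmetry. We prove that the sharp decay and the uniform long range asymptotics known for small data hold away from a compact set of velocities of Hausdorff dimension less than one. The main step is a power improvement of the pseudo-conformal estimate. It comes from a virial identity whose multiplier solves a Monge--Amp\`ere equation.
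\end{abstract}

\section{Introduction}

Small localized solutions of scattering critical Schr\"odinger equations decay like free waves, and differ from them by a logarithmic phase. Hayashi and Naumkin \cite{HN} proved this for the cubic NLS on the line and for the Hartree equation in dimension $n\ge2$. Kato and Pusateri \cite{KP} gave a proof by stationary phase in Fourier space.

For the defocusing cubic NLS, Deift and Zhou \cite{DZ} treated large data by inverse scattering. No such tool is available for the Hartree equation. Here we show what remains of the Hartree theorem of \cite{KP} when its smallness hypothesis is dropped: the conclusions can fail only along a very thin set of rays $x=ty$.

\vskip5pt\noindent{\bf Notations}:
$\widehat g$ is the unitary Fourier transform, $\|\cdot\|_p$ is the $L^p$ norm, and $\|g\|_{H^{0,\gamma}}=\|\langle x\rangle^\gamma g\|_2$. We write $B_r=B(0,r)$ and $\d_hg=g(\cdot+h)-g$. The operator $P_L$ is a smooth radial Fourier cutoff, equal to $1$ for $|\xi|\le L$ and to $0$ for $|\xi|\ge2L$. A dyadic number is an integer power of $2$.

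\subsection{The problem}
We study, for $t\geq 1$,
\begin{equation}\label{eq}
i\partial_tu+\tfrac12\Delta u=(|x|^{-1}*|u|^2)u,\qquad u(1)=e^{i\Delta/2}u_*,\qquad x\in\R^n,\quad n\ge2 ,
\end{equation}
and denote by $f=e^{-it\Delta/2}u$ the profile. Theorem 1.4 of \cite{KP} assumes that $u_*$ is small in $H^m\cap H^{0,m}$, $m=[n/2]+1$. It states that $\|u(t)\|_\infty\lesssim t^{-n/2}$, and that after a phase correction $\widehat f$ converges uniformly, at a power rate. Van Hoose \cite{VH} obtained pointwise asymptotics for small data in $H^{0,\gamma}$, $\gamma>n/2$, $n=2,3$. For small data with weaker weights see \cite{HNO,PX}.

For large data the classical tool is the pseudo-conformal law \cite{DF,HO}. It gives $\|xf(t)\|_2^2\lesssim t$, and hence half of the free decay exponent in $L^p$, for $2<p<2n/(n-2)$. Recently Xie \cite{X} proved modified scattering for all data in $H^1\cap H^{0,1}(\R^3)$. There the error is $o(1)$ in $L^2$, with no rate and no pointwise bound.

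\subsection{Main ideas in the proof}
The scale invariant growth of $\|xf\|_2^2$ is $t^{1/2}$, so the pseudo-conformal bound is supercritical. We first improve it to $t^{1-\theta}$. To do so, we subtract from the pseudo-conformal energy the part of the Coulomb energy which is stored at scales too large to move. What remains is decreasing, and we show that it is controlled by its own dissipation.

The obstacle is potential energy stored at very small scales. We bound it by the method of Serre's compensated integrability \cite{S1,S2}, testing the conservation laws against the solution of a periodic Monge--Amp\`ere equation. That method requires a nonnegative stress tensor, and the Schr\"odinger stress is not one. However, its quantum part has the right sign against this particular multiplier. This follows by differentiating the Monge--Amp\`ere equation twice, as in Kolesnikov's Sobolev estimates for optimal transport \cite{K}.

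We then prove an $\e$-regularity statement at $t=\infty$, in the spirit of Caffarelli, Kohn and Nirenberg \cite{CKN}. The gain $t^{-\theta}$ is used twice. It brings the dimension of the exceptional set below one, and it prevents high frequencies created near that set from reaching other velocities.

\subsection{Reformulation of \eqref{eq} and statement of results}

\begin{theo}\label{main}
Let $n\ge2$. There is $\theta=\theta(n)\in(0,\frac12)$ with the following property. Let $\gamma>n/2$ and $a=\frac15\min(\gamma-\frac n2,1)$. Let $u_*\in H^{0,\gamma}$ be arbitrary, and let $u$ be the global solution of \eqref{eq}. Then there are a compact set $\cS\subset\R^n$ with
\[
\dim_H\cS\le1-2\theta ,
\]
and $W\in L^2$ with $\|W\|_2=\|u_*\|_2$, such that the following holds. Set $V_\infty=|y|^{-1}*|W|^2$ and $\cO_r=\{y:{\rm dist}(y,\cS)\ge r\}$. For every $r>0$, $W$ is bounded on $\cO_r$, and uniformly for $y\in\cO_r$, $t\ge1$,
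\begin{align}
u(t,ty)&=(it)^{-n/2}\,W(y)\,e^{it|y|^2/2-iV_\infty(y)\log t}+O(t^{-n/2-a}),\label{asu}\\
\widehat f(t,y)&=W(y)\,e^{-iV_\infty(y)\log t}+O(t^{-a}).\label{asf}
\end{align}
In particular $|u(t,x)|\le C_rt^{-n/2}$ whenever $x/t\in\cO_r$. If $\|u_*\|_{H^{0,1}}$ is small enough, then $\cS$ is empty.
\end{theo}

\noindent{\bf Remarks}.
\begin{enumerate}
\item When $\cS=\emptyset$ we have $\cO_r=\R^n$. So the theorem contains the decay and the asymptotics of \cite[Theorem 1.4]{KP}.
\item The set $\cS$ is totally disconnected, and by construction it has the rotational symmetries of $u_*$.
\item The natural conjecture is that $\cS$ is always empty. We have not been able to prove or disprove it. It would follow if \eqref{gain} below held with some $\theta>\frac12$, but our $\theta$ is small.
\end{enumerate}

Write $u(t,x)=(it)^{-n/2}e^{i|x|^2/2t}v(t,x/t)$. Then $\widehat f=e^{i\Delta/2t}v$ and
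\begin{equation}\label{v}
i\partial_tv+\frac1{2t^2}\Delta v=\frac1tVv,\qquad V=|y|^{-1}*\rho,\qquad\rho=|v|^2 .
\end{equation}
This equation is invariant under
\begin{equation}\label{scale}
v\mapsto r^{(n-1)/2}v(t/r^2,y_0+ry).
\end{equation}
With $j={\rm Im}(\bar v\nabla v)$ we have $\partial_t\rho+t^{-2}{\rm div}j=0$. Hence, for real Lipschitz $\chi$,
\begin{equation}\label{flux}
\big|\partial_t\|\chi v\|_2\big|\le t^{-2}\|\nabla\chi\cdot\nabla v\|_2 .
\end{equation}
Let $K=\|\nabla v\|_2^2=\|xf\|_2^2$ and $\cP=\frac12\int V\rho$. The pseudo-conformal law reads
\begin{equation}\label{pc}
\cE:=\frac K{2t}+\cP,\qquad t\partial_t\cE=-\frac K{2t}.
\end{equation}

The theorem rests on two propositions, which only require $u_*\in H^{0,1}$, that is $v(1)\in H^1$.

\begin{pro}\label{pro1}
There is $\theta=\theta(n)\in(0,\frac12)$ such that every $H^1$ solution of \eqref{v} satisfies
\begin{equation}\label{gain}
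K(t)\le4\,\cE(1)\,t^{1-\theta},\qquad t\ge1 .
\end{equation}
\end{pro}

\begin{pro}\label{pro2}
Let $\d=\theta/(400n)$ and $\s=\frac12+\d$. For every $H^1$ solution of \eqref{v} there is a compact set $\cS$ with $\dim_H\cS\le1-2\theta$ such that
\begin{equation}\label{morrey}
\|v(t)\|_{L^2(\cO_r\cap B(y,\l))}\le C_r\l^\s\qquad\text{for all } r,\l>0,\ t\ge1,\ y\in\R^n .
\end{equation}
If $\|v(1)\|_{H^1}$ is small enough, $\cS$ is empty.
\end{pro}

They are proved in sections \ref{sec1} and \ref{sec2}, and theorem \ref{main} is deduced in section \ref{sec3}. We first record a standard product estimate. For an even kernel $k$, define the translation invariant norm $\|g\|_{[k]}=\||k|*|g|^2\|_\infty^{1/2}$.

\begin{lem}\label{tame}
For $i=1,2,3$ one has
\begin{equation}\label{tri}
\|(k*(g_1g_2))g_3\|_2\le\|g_i\|_2\prod_{l\ne i}\|g_l\|_{[k]}.
\end{equation}
Let $L\ge1$, let $w>0$ satisfy $1\le rw'(r)/w(r)\le p$, and set $\|g\|_w=\|w(L+|\xi|)\widehat g\|_2$. Then
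\begin{equation}\label{tameest}
\|(k*|g|^2)g\|_w\lesssim_p\|g\|_{[k]}^2\|g\|_w .
\end{equation}
\end{lem}
\begin{proof}
The first bound follows from Cauchy--Schwarz and Fubini. For the second, telescope the cubic expression along $g_l=P_{2^lL}g$, $l\geq0$, with $g_{-1}=0$. The $l$-th term has spectrum in $|\xi|\le6\cdot2^lL$. By \eqref{tri} its $L^2$ norm is $\lesssim\|g\|_{[k]}^2\|g_l-g_{l-1}\|_2$. Since $w(2^lL)$ grows geometrically, Schur's test gives \eqref{tameest}.
\end{proof}

For $k=|y|^{-1}$, Hardy's inequality gives $\|g\|_{[k]}\lesssim\|g\|_{H^1}$. Together with \eqref{pc} and conservation of mass, this yields in the usual way that \eqref{v} is globally well posed in $H^1$, and that $H^\gamma$ regularity persists for all $\gamma\ge1$.

\section{Proof of proposition \ref{pro1}}\label{sec1}
By continuous dependence we may assume $0\ne v(1)\in H^\infty$. Implicit constants in this section do not depend on $v$.

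\step{The modified energy}
Fix a smooth radial $G$ with $1_{B_1}\le G\le1_{B_2}$. For a large constant $A$ set
\[
m(t,y,\l)=\int G\Big(\frac{y'-y}\l\Big)\rho(t,y')\,dy',\qquad q=\frac{Am}{t\l^3},\qquad d\Xi=c\,\frac{dy\,d\l}{\l^{n+2}} .
\]
By homogeneity, $c>0$ can be chosen so that $\cP=\int m^2d\Xi$. This is the decomposition of Fefferman and de la Llave \cite{FL}. Define
\[
\Phi=\int\frac{m^2\,d\Xi}{(1+\sqrt q)^2},\qquad\cW=\int\frac{m^2\sqrt q\,d\Xi}{(1+\sqrt q)^3},\qquad\cH=\cP-\Phi,\qquad\cL=\cE-\Phi=\frac K{2t}+\cH .
\]
Note that $\cH\approx\int m^2\min(q,1)^{1/2}d\Xi$. We also need the length
\[
R(t,y)=\sup_{\l>0}\ \l\,\min\big(q_\l(t,y),1\big)^{3/4},\qquad q_\l(t,y)=\frac A{t\l^3}\int_{B(y,\l)}\rho .
\]
The integrand of $\cW$ is comparable to $\frac tAm\l^3\min(q,1)^{3/2}$. Write the factor $m$ as an integral against $\rho(y)dy$. For each $y$ take $\l$ nearly attaining $R(t,y)$, and keep only the centers in $B(y,\l)$ and the radii in $[2\l,4\l]$. This gives
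\begin{equation}\label{WR}
\frac tA\int\rho R^2\lesssim\cW .
\end{equation}
The $m$-derivative of the integrand of $\Phi$ lies between $0$ and $\frac{2t}A\l^3\min(q,1)$. The continuity equation therefore gives
\[
|t\partial_t\Phi-\cW|\lesssim\frac1A\int|j|\int_0^\infty\min\big(1,(R/\l)^{4/3}\big)d\l\,dy\lesssim\frac1A\int|j|R\lesssim\Big(\frac{K\cW}{At}\Big)^{1/2},
\]
with constants independent of $A$. We now fix $A=A(n)$ so large that, by \eqref{pc},
\begin{equation}\label{diss}
-t\partial_t\cL\ge\frac12\Big(\frac K{2t}+\cW\Big).
\end{equation}
We will prove that, for every solution on $[\frac12,1]$,
\begin{equation}\label{hole}
\cL(1)\le2^{-\theta}\cL(\tfrac12).
\end{equation}
The scaling \eqref{scale} multiplies $\cL$ by a constant, so \eqref{hole} gives $\cL(2t)\le2^{-\theta}\cL(t)$ for all $t\geq1$. Since $K/2t\le\cL\le\cE$ and $\cL$ decreases, \eqref{gain} follows.

\step{An adapted length scale}
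From now on $t\in[\frac12,1]$. Let $\ell(y)=\sup_tR(t,y)$, a bounded positive function. By definition,
\begin{equation}\label{ella}
\int_{B(y,\l)}\rho(t)\lesssim\l^3(\ell(y)/\l)^{4/3}\qquad\text{for }\l\gtrsim\ell(y).
\end{equation}
Moreover, for each $M\geq1$,
\begin{equation}\label{ellb}
|y-y'|\le M\ell(y')\quad\Longrightarrow\quad\ell(y)\approx_M\ell(y').
\end{equation}
Indeed, a radius $\l$ nearly attaining $\ell(y')$ is at least $\ell(y')/2$, so $B(y',\l)\subset B(y,(2M+1)\l)$. This gives $\ell(y)\gtrsim_M\ell(y')$, and then $y$ and $y'$ can be exchanged.

Next we show that
\begin{equation}\label{ellc}
\int\rho(t)\ell^2\lesssim\cW(t)+\int_{1/2}^1K(t')dt' .
\end{equation}
Let $\kappa$ be the measure with density $\int_{1/2}^1|\nabla v|^2dt'$. Given $y$, there are a time $t'$ and a dyadic $\l>\ell(y)$ such that $\ell(y)^2\lesssim\l^2q_\l(t',y)^{3/2}$ and $q_\l(t',y)\le1$. By \eqref{flux},
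\[
q_\l(t',y)\lesssim q_{2\l}(t,y)+\l^{-5}\kappa(B(y,2\l)).
\]
Hence $\ell(y)^2\lesssim R(t,y)^2+\sum_{\l>\ell(y)}\l^{-3}\kappa(B(y,2\l))$, the sum being over dyadic $\l$. Integrate against $\rho(t)$. The first term is bounded by \eqref{WR}. If $|y-y'|\le2\l$ and $\ell(y)<\l$, then $\ell(y')\lesssim\l$ by \eqref{ellb}. So by \eqref{ella} the second term contributes at most a constant times
\[
\int\sum_{\l\gtrsim\ell(y')}(\ell(y')/\l)^{4/3}d\kappa(y')\lesssim\kappa(\R^n).
\]
This proves \eqref{ellc}.

Finally let $\cP_M=\iint_{|y-y'|\le M\ell(y)}\rho(y)\rho(y')|y-y'|^{-1}$. For some $M_0=M_0(n)$ and all $M$,
\begin{equation}\label{elld}
\cH\lesssim\cW+\cP_{M_0},\qquad\cP_M\lesssim_M\cH+\int\rho\ell^2 .
\end{equation}
For the first bound, the region $q\le1$ contributes $O(\cW)$ to $\cH$. If instead $q(t,y,\l)>1$, then $\ell\gtrsim\l$ on $B(y,2\l)$. For the second, expand $|y-y'|^{-1}$ with respect to $d\Xi$, using only radii comparable to $|y-y'|$. The region $q>1$ contributes $O(\cH)$. In the other region $m\lesssim\l^3$, which gives $\int\rho\int_{\l\lesssim_M\ell}\l\,d\l\,dy$.

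\step{Hole filling}
Let $J=[\frac47,\frac45]$. The key estimate is the following; its proof is postponed.

\begin{lem}\label{local}
Let $B=B(y_0,l)$, and suppose that $\int\rho\,(l^2+|y-y_0|^2)^{-1}dy\le C_0l$ for $t\in[\frac12,1]$. Then for every $\e>0$ there is $C_\e=C(\e,C_0,n)$ such that
\[
\int_J\iint_{B\times B}\frac{\rho(y)\rho(y')}{|y-y'|}\le\e\int_{1/2}^1\iint_{4B\times4B}\frac{\rho(y)\rho(y')}{|y-y'|}+C_\e\int_{1/2}^1\int_{4B}\big(|\nabla v|^2+l^2\rho\big).
\]
\end{lem}

By Vitali's lemma, cover $\R^n$ by balls $B(y_i,\ell(y_i))$ whose fifths are disjoint. Let $B^i=B(y_i,M_1\ell(y_i))$ with $M_1=M_1(n)$ large. By \eqref{ellb}, every pair counted in $\cP_{M_0}$ lies in some $B^i\times B^i$, the balls $4B^i$ have bounded overlap, and $\ell\approx\ell(y_i)$ on $4B^i$. By \eqref{ella}, lemma \ref{local} applies to each $B^i$. Summing, and using \eqref{ellc} and \eqref{elld}, we get
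\[
\int_J\cL\,dt\le C\e\int_{1/2}^1\cL\,dt+C_\e'\int_{1/2}^1(K+\cW)\,dt .
\]
Take $C\e=|J|$. By \eqref{diss},
\[
\cL(1)\le\tfrac12\cL(\tfrac12)+C'\big(\cL(\tfrac12)-\cL(1)\big),
\]
which is \eqref{hole}.

\step{A static inequality}
To prove lemma \ref{local} we must bound the Coulomb energy by the virial of a transport map.

\begin{lem}\label{static}
Let $\rho\ge0$ be bounded and supported in $\overline{B_1}$, with $\int\rho\le C_0$. Let $U$ be smooth on $\R^n$, with $\nabla^2U>0$, and with $|\nabla U|\le C_0$ on $B_1$. Set $\Sigma=\rho/\det\nabla^2U$ and
\[
D[\mu]=\int\Sigma\,d\mu+\iint\frac{(z-z')\cdot(\nabla U(z)-\nabla U(z'))}{|z-z'|^3}\,d\mu(z)d\mu(z').
\]
Then $\iint\rho(z)\rho(z')|z-z'|^{-1}\le\e D[\rho]+C(\e,C_0,n)\int\rho$ for every $\e>0$.
\end{lem}
\begin{proof}
Fix $\Lambda\ge1$. Go through the dyadic cubes in order of increasing side $r$. Whenever the mass remaining in a cube is at least $\Lambda r^{4/3}$, remove it and call it a piece. Since $\rho$ is bounded, nothing happens for small $r$. We claim that each piece $\mu$, of mass $|\mu|$, satisfies
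\begin{equation}\label{piece}
D[\mu]\gtrsim\Lambda|\mu| .
\end{equation}
This is clear if $\Sigma>\Lambda$ on half of $\mu$. Otherwise let $\pi$ be the restriction of $\mu$ to $\{\Sigma\le\Lambda\}$, normalized to a probability measure. By construction, $\pi$ gives mass $O(\tau^{4/3})$ to any ball of radius $\tau r$. So it gives mass $O(\tau^{1/3})$ to the $\tau r$-neighborhood of any line.

Let $z_0,\dots,z_4$ be independent with law $\pi$, and let $b_i=\nabla U(z_i)$. With probability at least $\frac12$, the vectors $z_1-z_0$ and $z_1-z_2$ span an area $\gtrsim r^2$. The law of $b_3$ is supported in $|b|\le C_0$ and has density at most $2\Lambda/|\mu|\le2r^{-4/3}$. So the projection of $b_3-b_4$ on any fixed two-dimensional plane has length $\gtrsim r^{2/3}$, with probability at least $\frac12$. Therefore
\[
\mathbb E\,|(z_1-z_2)\cdot(b_3-b_4)|\gtrsim r^{5/3}.
\]
Let $U^*$ be the Legendre transform of $U$. Both $z_1\cdot b_3+z_2\cdot b_4$ and $z_1\cdot b_4+z_2\cdot b_3$ are at most $U(z_1)+U(z_2)+U^*(b_3)+U^*(b_4)$, whose expectation is $2\,\mathbb E\,z_1\cdot b_1$. Taking the expectation of the larger of the two gives
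\[
\mathbb E\,|(z_1-z_2)\cdot(b_3-b_4)|\le2\,\mathbb E\,(z_1-z_2)\cdot(b_1-b_2).
\]
The integrand in $D$ is nonnegative, so $D[\mu]\gtrsim|\mu|^2r^{-3}r^{5/3}\ge\Lambda|\mu|$. This is \eqref{piece}.

The pieces are restrictions of $\rho$ to disjoint sets, so their total mass is $O(D[\rho]/\Lambda)$. The remainder $\rho1_{E_\Lambda}$ gives mass at most $\min(\Lambda r^{4/3},C_0)$ to dyadic cubes of side $r$. Its Coulomb potential is thus $O(\Lambda^{3/4})$.

For dyadic $\Lambda\ge\Lambda_0$, let $F_\Lambda=E_\Lambda\setminus\bigcup_{\Lambda_0\le\Lambda'<\Lambda}E_{\Lambda'}$. These sets partition $\R^n$, and $\int_{F_\Lambda}\rho\lesssim D[\rho]/\Lambda$ for $\Lambda>\Lambda_0$. Hence
\[
\iint\frac{\rho(z)\rho(z')}{|z-z'|}\lesssim\sum_{\Lambda\geq\Lambda_0}\Lambda^{3/4}\int_{F_\Lambda}\rho\lesssim\Lambda_0^{3/4}\int\rho+\Lambda_0^{-1/4}D[\rho].\qedhere
\]
\end{proof}

\step{Proof of lemma \ref{local}}
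Set $s=1/t\in[1,2]$, $\hbar=l^{-2}$ and $\psi(s,z)=l^{(n-3)/2}\bar v(1/s,y_0+lz)$. In this proof $\rho$ and $V$ refer to $\psi$, which solves
\[
i\hbar\partial_s\psi+\tfrac12\hbar^2\Delta\psi=s^{-1}V\psi,\qquad\int\langle z\rangle^{-2}\rho\,dz\le C_0 .
\]
Let $J'=[\frac54,\frac74]$. After division by $l^5$, it suffices to prove
\begin{equation}\label{goal}
\int_{J'}\iint_{B_1\times B_1}\frac{\rho(z)\rho(z')}{|z-z'|}\le\e E+C_\e E_0,
\end{equation}
where
\[
E_0=\int_1^2\!\!\int_{B_4}(\hbar^2|\nabla\psi|^2+\rho),\qquad E=E_0+\int_1^2\!\!\iint_{B_4\times B_4}\frac{\rho(z)\rho(z')}{|z-z'|}.
\]
If $\hbar\ge1$ this follows from Hardy's inequality, since the mass in $B_1$ is bounded. So let $\hbar\le1$.

Take $\chi\in C_c^\infty((1,2)\times B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $J'\times B_1$. Put $\zeta=\chi^2$ and $d=n+1$. Regard $\nu=1+\zeta\rho$ as a smooth function on the space-time torus $(\R/10\mathbb Z)^d$. Choose the constant $c\approx1$ so that $c\nu$ has mean one.

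We use the following theorem of Y.~Y.~Li \cite{L}: every smooth positive periodic function of mean one equals $\det(I+\nabla^2\phi)$ for a smooth periodic $\phi$ with $I+\nabla^2\phi>0$. Thus
\[
\det H=c\nu,\qquad H=I+\nabla_{s,z}^2\phi>0 .
\]
Periodicity and $\nabla^2\phi\ge-I$ give $|\nabla_{s,z}\phi|\lesssim1$. Let $H'$ be the spatial block of $H$. Below, the indices $i,k$ and the symbol $\nabla$ are spatial, and $\alpha,\beta$ are space-time indices.

The function $\det^{1/d}$ is concave on positive matrices. Differentiating the equation twice therefore gives, as quadratic forms in $(i,k)$,
\[
c\Big(\nu_{ik}-\big(1-\tfrac1d\big)\frac{\nu_i\nu_k}\nu\Big)\le({\rm cof}H)_{\alpha\beta}\,\partial_\alpha\partial_\beta H_{ik}.
\]
Contract with $H'$ and integrate. Since ${\rm cof}H$ is divergence free, the right side gives $-\int({\rm cof}H)_{\alpha\beta}\,\partial_\alpha H_{ik}\,\partial_\beta H_{ik}\le0$. With $g=|\psi|$ we obtain
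\begin{equation}\label{kol}
\int\phi_{ik}\nu_{ik}\le\big(1-\tfrac1d\big)\int\frac{H'(\nabla\nu,\nabla\nu)}\nu\le4\big(1-\tfrac1d\big)\int H'\big(\nabla(\chi g),\nabla(\chi g)\big).
\end{equation}

With $j=\hbar\,{\rm Im}(\bar\psi\nabla\psi)$ and $\Pi=\nabla g\otimes\nabla g-\frac14\nabla^2\rho$, the conservation laws are
\[
\partial_s\rho+{\rm div}j=0,\qquad\partial_sj+{\rm div}\Big(\frac{j\otimes j}\rho+\hbar^2\Pi\Big)=-\frac1s\rho\nabla V .
\]
Test them against $\zeta\nabla_{s,z}\phi$. Writing $p=(g,j/g)\in\R^d$, with $p=0$ where $g=0$, we get $I_1+\hbar^2I_2+I_3=0$, where
\[
I_1=\int\partial_\alpha(\zeta\phi_\beta)p_\alpha p_\beta,\qquad I_2=\int\partial_i(\zeta\phi_k)\Pi_{ik},\qquad I_3=-\int\frac1s\zeta\rho\nabla V\cdot\nabla\phi .
\]

By the Schur complement formula, $H(p,p)\ge\rho\det H/\det H'$. Hence
\[
I_1\ge c\int_{J'}\int_{B_1}\frac{\rho^2}{\det H'}-CE_0 .
\]

For $I_2$, let $Z_0=\int_1^2\int_{B_4}(\rho+|\nabla g|^2)$ and $Z_1=\int\zeta H'(\nabla g,\nabla g)$. For a fixed smooth function $\omega$ supported in ${\rm supp}\,\chi$, an integration by parts gives $\int\omega\,\phi_{ik}\,\rho=O(Z_0)$. In particular $\int\rho H'(\nabla\chi,\nabla\chi)=O(Z_0)$. Another integration by parts gives
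\[
\int\partial_i(\zeta\phi_k)\rho_{ik}=\int\big(\phi_{ik}\nu_{ik}-3\phi_{ik}\zeta_i\rho_k-\phi_{ik}\zeta_{ik}\rho-\Delta\zeta\,\phi_k\rho_k\big).
\]
The last two terms are $O(Z_0)$. By Cauchy--Schwarz for $H'$, the second is $O(Z_0+\sqrt{Z_0Z_1})$. Using \eqref{kol} for the first,
\[
I_2\ge\tfrac1dZ_1-C\sqrt{Z_0Z_1}-CZ_0\ge-C'Z_0,\qquad\text{so that}\qquad\hbar^2I_2\ge-C'E_0 .
\]

In $I_3$, the field of the mass outside $B_4$ is bounded on $B_2$, and contributes $O(E_0)$. We symmetrize the rest in $z,z'$. Let $U=\frac12|z|^2+\phi$, which is convex in $z$. Then
\[
(z-z')\cdot\big(\zeta\nabla\phi(z)-\zeta\nabla\phi(z')\big)\ge\zeta(z)(z-z')\cdot\big(\nabla U(z)-\nabla U(z')\big)-C|z-z'|^2 .
\]
Adding the three lower bounds gives $\int_{J'}D[\rho1_{B_1}]\,ds\lesssim E$. Lemma \ref{static} now yields \eqref{goal}. This completes the proof of lemma \ref{local} and of proposition \ref{pro1}. \hfill$\Box$

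\section{Proof of proposition \ref{pro2}}\label{sec2}

The proposition is a consequence of the following local statement.

\begin{lem}\label{eps}
There is $\e=\e(n)>0$ such that, if an $H^1$ solution of \eqref{v} satisfies
\begin{equation}\label{small}
\int_1^\infty t^{\theta/2-2}\|\nabla v\|_{L^2(B_4)}^2dt+\sup_{t\ge1}\int\langle y\rangle^{-2}\rho\,dy<\e^2,
\end{equation}
then $\|v(t)\|_{L^2(B_1\cap B(y,\l))}\lesssim\l^\s\big(1+t^{\s-1}\|v(t)\|_{H^1(B_4)}\big)$ for all $t\geq1$, $y\in\R^n$ and $\l>0$.
\end{lem}

\step{The exceptional set}
Assume the lemma for now. Call $y_0$ regular if it has a neighborhood $\mathcal U$ such that $\|v(t)\|_{L^2(\mathcal U\cap B(y,\l))}\le C\l^\s$ for all $t,y,\l$. Let $\cS$ be the closed set of the remaining points.

Suppose that the rescaled solution \eqref{scale} satisfies \eqref{small} for some $r\le1$. Then $y_0$ is regular. Indeed, $t^{\s-1}\|v\|_{H^1}$ is bounded by \eqref{gain}, and the times $t\le r^{-2}$ are covered by Sobolev's inequality.

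Let $\theta/2\le\eta<\theta$. By \eqref{gain}, the measure $\nu$ with density $\int_1^\infty t^{\eta-2}|\nabla v|^2dt$ has total mass $O(\cE(1))$. So for small data \eqref{small} holds at every $y_0$ with $r=1$, and $\cS=\emptyset$. In general, \eqref{flux} and \eqref{gain} show that the family $\rho(t)$ is tight. Hence \eqref{small} holds with $r=1$ for all large $|y_0|$. Thus $\cS$ is compact and the constants are uniform near infinity. Now \eqref{morrey} follows by compactness.

To bound the dimension, let $1-2\eta<\beta<1$ and $2\kappa=\beta+2\eta-1\in(0,1)$. By the standard density theorem, outside a set of zero $\beta$-dimensional Hausdorff measure we have $\nu(B(y_0,r))\le C_{y_0}r^\beta$ for all $r$. Fix such a point, say $y_0=0$. For $r\le1$ there is $t_0\in[r^{-2},2r^{-2}]$ with
\[
r\|\nabla v(t_0)\|_{L^2(B_r)}+\frac1r\int_{t_0}^\infty t^{-2}\|\nabla v\|_{L^2(B_r)}dt\lesssim r^{1/2+\kappa}.
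\]
Let $\mu(r)=\sup_{t\ge r^{-2}}\|v(t)\|_{L^2(B_r)}$. Poincar\'e's inequality at time $t_0$, followed by \eqref{flux}, gives for $L\ge2$
\[
\mu(r/L)\le CL^{-n/2}\mu(r)+C_Lr^{1/2+\kappa}.
\]
Since $\frac12+\kappa<\frac n2$, iteration with $L$ large gives $\mu(r)\lesssim r^{1/2+\kappa}$. It follows that both terms in \eqref{small} are $O(r^{2\kappa})$ for the rescaled solution. So $y_0$ is regular. Letting $\eta\to\theta$ and $\beta\to1-2\theta$ gives $\dim_H\cS\le1-2\theta$.

\step{Proof of lemma \ref{eps}}
The argument below uses \eqref{small} only up to the end of the dyadic time interval under consideration. So by approximation we may assume $v$ smooth.

Let $\eta=\theta/2=200n\d$. We denote by $T$ the dyadic number with $t\in[T,2T)$. Set
\[
N(t)=\|v(t)\|_{H^1(B_4)},\qquad X(t)=1+t^{\s-1}N(t).
\]
By \eqref{small},
\begin{equation}\label{N}
\int_T^{2T}N^2\frac{dt}t\lesssim\e^2T^{1-\eta},\qquad\int_T^{2T}X^2\frac{dt}t\lesssim1 .
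\end{equation}

\step{The concentrated mass is small}
This step is a variant of the entropy estimate in \cite{X}. Let
\[
M=T^{1/20},\qquad\Gamma(\rho)=\frac{\rho^2}{M+\rho},\qquad\varphi=1_{B_3}\Gamma(\rho).
\]
Then $0\le\rho-\Gamma\le M$, the functions $\Gamma'$ and $\rho\Gamma''$ are bounded, and $\sqrt\Gamma$ is a Lipschitz function of $v$, uniformly in $M$.

Take $\chi\in C_c^\infty(B_4)$, $\chi\ge0$, equal to $1$ on $B_3$. For fixed $M$, the continuity equation gives $|\partial_t\int\chi\Gamma(\rho)|\lesssim t^{-2}N^2$. Choose $t_0\in[M^{1/n},2M^{1/n}]$ with $N(t_0)\lesssim\e t_0^{1/2}$. At that time, by the Gagliardo--Nirenberg inequality,
\[
\int_{B_4}\Gamma(\rho)\le M^{-1/n}\int_{B_4}|v|^{2+2/n}\lesssim\e M^{-1/n}N(t_0)\lesssim\e^2t_0^{-1/2}.
\]
With \eqref{N} we conclude that, for $t\in[T,2T)$,
\begin{equation}\label{phi}
\|\varphi(t)\|_1\lesssim\e^2t_0^{-\eta}\lesssim\e^2T^{-10\d}.
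\end{equation}

\step{A shrinking ball}
Let $c_T=T^{-\d}-(2T)^{-\d}$ and
\[
\Omega_t=B_{r(t)},\qquad r(t)=1+T^{-\d}-\varsigma_T-\tfrac12c_T(t/T-1),
\]
with $\varsigma_T\in[0,c_T/2]$ to be chosen. The balls decrease, and $B_1\subset\Omega_t\subset B_2$. Moreover $r(t_0)-r(t)\gtrsim t_0^{-\d}$ if $t\ge4t_0$.

Let $d(y)={\rm dist}(y,\partial\Omega_t)$. For $\l\le1$ define
\begin{align*}
g_\l(t)&=\int\varphi\,\min(d^{\s-1},\l d^{\s-2})\,dy,\\
e_\l(t)&=\l^{-n}\int_{|h|<\l}\int_{\partial\Omega_t}\big(|\nabla v(y)|^2+|\nabla v(y+h)|^2\big)\,dS(y)\,dh .
\end{align*}
Their averages over $\varsigma_T$ are $O(T^\d\l^\s\|\varphi\|_1)$ and $O(T^\d N^2)$. There are $O(T^\d)$ dyadic $\l\in[\frac1{4T},1]$. By Chebyshev's inequality we can fix $\varsigma_T$ so that, for all of them,
\begin{equation}\label{pig}
\int_T^{2T}X^2g_\l\frac{dt}t\lesssim\e^2\l^\s T^{-8\d},\qquad\int_T^{2T}e_\l\frac{dt}t\lesssim\e^2T^{1-\eta+2\d}.
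\end{equation}

Put $\Omega_t^h=\Omega_t\cap(\Omega_t-h)$ and
\[
\omega_\l(t)^2=\l^{-n}\int_{|h|<\l}\|\d_hv\|_{L^2(\Omega_t^h)}^2dh,\qquad\mu_\l(t)=\sup_y\|v\|_{L^2(\Omega_t\cap B(y,\l))}.
\]
Note that $\omega_\l\lesssim\l N$. Our bootstrap hypothesis is that, for $1\le t<t_1$,
\begin{equation}\label{boot}
\omega_\l(t)\le\l^\s\qquad\text{for all dyadic }\l\in[t^{-1},t^{-1/4}].
\end{equation}
It holds for $t_1=2$, since then only $\l=1$ occurs and $\omega_1\lesssim\e$. We will show that \eqref{boot} implies
\begin{equation}\label{mu}
\mu_\l(t)\lesssim X(t)\l^\s\qquad\text{for all }\l>0,\ t<t_1,
\end{equation}
and then that $\omega_\l(t_1)\lesssim\e\l^\s$ for dyadic $\l\in[t_1^{-1},t_1^{-1/4}]$. Each $\omega_\l$ is right continuous. So for small $\e$ both \eqref{boot} and \eqref{mu} hold for all times, which proves the lemma.

\step{Proof of \eqref{mu}}
For $y\in\Omega_t$, average the inequality $|v(y)|^2\le2|\d_hv(y)|^2+2|v(y+h)|^2$ over those $|h|<L\l$ for which $y+h\in\Omega_t$. Integrating over a ball of radius $\l$ gives
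\begin{equation}\label{rec}
\mu_\l\le C_1\omega_{L\l}+C_1L^{-n/2}\mu_{L\l}\qquad(L\l\le1).
\end{equation}
Fix a dyadic $L\geq2$ with $C_1L^{-n/2}(2L)^\s\le\frac12$. Let $Y<\infty$ be the supremum of $\l^{-\s}\mu_\l(t)$ over $t<t_1$ and dyadic $\l\ge1/t$. Let $\l_0$ be a small constant. There are three cases.

If $\l\ge\l_0$, we use $\mu_\l\lesssim\e$.

If $\l<\l_0$ and $L\l\le t^{-1/4}$, then \eqref{boot} and \eqref{rec} give $\mu_\l(t)\le(C+Y/2)\l^\s$.

If $\l<\l_0$ and $L\l>t^{-1/4}$, let $t_0=(2L\l)^{-4}<t/16$. For $\l_0$ small we have $2\l\ge1/t_0$ and $r(t_0)-r(t)\ge3\l$. Use \eqref{flux}, and then \eqref{boot} and \eqref{rec} at time $t_0$:
\[
\mu_\l(t)\le\mu_{2\l}(t_0)+C\l^{-1}t_0^{-1/2}\le(C+Y/2)\l^\s .
\]

Hence $Y\lesssim1$. For $\l<1/t$ we have $\omega_{L\l}\lesssim\l N\le X\l^\s$, and iterating \eqref{rec} gives \eqref{mu}.

\step{Estimate for the potential}
Let $|h|<\l\le1$ and $t<t_1$, and write $\|\cdot\|$ for the norm of $L^2(\Omega_t^h)$. We claim that
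\begin{equation}\label{source}
\|v\,\d_hV\|\lesssim X^2T^{-5\d^2}\|\d_hv\|+S_\l,\qquad S_\l=\e T^{1/20}\l^{9/10}+Xg_\l+X^2(\l^{1-\s}g_\l)^{1/2}.
\end{equation}
Let $k=|y|^{-1}$, and split $\rho=(\rho-\varphi)+1_{\Omega_t^c}\varphi+1_{\Omega_t}\varphi$.

The first part is at most $M$ on $B_3$, and is controlled by \eqref{small} elsewhere. So its potential has H\"older seminorm of order $9/10$ bounded by $CM$ on $B_2$. This gives the first term of $S_\l$.

For the second part, let $y'\notin\Omega_t$. Both $y'$ and $y'-h$ are at distance at least $d=d(y')$ from $\Omega_t^h$. Summing \eqref{mu} over dyadic shells gives
\[
\|v\,\d_hk(\cdot-y')\|\lesssim X\min(d^{\s-1},\l d^{\s-2}).
\]
By Minkowski's inequality, this part contributes $O(Xg_\l)$.

For the third part let $p=1_{\Omega_t}\sqrt\varphi$. By \eqref{mu}, $\|1_{\Omega_t}v\|_{[k]}\lesssim X$. Splitting $k$ at radius $T^{-5\d}$ and using also \eqref{phi}, we get $\|p\|_{[k]}\lesssim XT^{-5\d^2}$. Furthermore
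\[
\|\d_hp\|_2^2\lesssim\|\d_hv\|^2+\int_{d\le\l}\varphi\le\|\d_hv\|^2+\l^{1-\s}g_\l .
\]
Since $\d_h(p^2)=(p+p(\cdot+h))\d_hp$, the bound \eqref{tri} gives the remaining terms of \eqref{source}.

\step{Closing the bootstrap}
By \eqref{v}, the function $b=\d_hv$ satisfies
\[
\partial_t|b|^2+t^{-2}{\rm div}\,{\rm Im}(\bar b\nabla b)\le2t^{-1}|b|\,|v\,\d_hV| .
\]
The boundary of $\Omega_t^h$ moves inward with speed $|r'|\approx T^{-1-\d}$. So the boundary integrand in $\partial_t\|b\|^2$ is at most
\[
-|r'||b|^2+t^{-2}|b||\nabla b|\le CT^{\d-3}|\nabla b|^2 .
\]
Averaging in $h$ and using \eqref{source},
\[
t\partial_t\omega_\l^2\le C\big(X^2T^{-5\d^2}\omega_\l^2+S_\l\,\omega_\l+T^{\d-2}e_\l\big).
\]
At dyadic times $\omega_\l$ can only jump down.

Let $\l\le\frac12$ be dyadic, with $\l^{-1}\le t_1\le\l^{-4}$. By \eqref{N} there is $t_\l\in[\frac1{2\l},\frac1\l]$ with $\omega_\l(t_\l)\lesssim\e\l^{(1+\eta)/2}$. Summing over dyadic $T\in[\frac1{2\l},\l^{-4}]$, we get from \eqref{N} and \eqref{pig}
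\begin{align*}
\int_{t_\l}^{t_1}S_\l\frac{dt}t&\lesssim\e\sum_T\big(T^{1/20}\l^{9/10}+\l^\s T^{-8\d}+\l^{1/2}T^{-4\d}\big)\lesssim\e\l^\s,\\
\int_{t_\l}^{t_1}T^{\d-2}e_\l\frac{dt}t&\lesssim\e^2\l^{1+\eta-3\d}\le\e^2\l^{2\s}.
\end{align*}
Also $\int X^2T^{-5\d^2}dt/t\lesssim1$. Gronwall's inequality gives $\omega_\l(t_1)\lesssim\e\l^\s$, as required. \hfill$\Box$

\section{Proof of theorem \ref{main}}\label{sec3}
Now $v(1)\in H^\gamma$, and constants may depend on $u_*$. Let $\cS$ be given by proposition \ref{pro2}. For $L\ge1$ we split
\[
V=P_LV+k_L*\rho,\qquad k_L=(1-P_L)|y|^{-1}.
\]
Here $|k_L(y)|\lesssim_q|y|^{-1}\langle Ly\rangle^{-q}$ for every $q$, and for $L|y|\gtrsim1$ the derivatives of $k_L$ also decay rapidly.

\step{High frequencies}
Let $\Lambda(t)=t^{1-\theta/4}$. We claim that
\begin{equation}\label{tail}
\|(1-P_{\Lambda(t)/4})v(t)\|_{H^\gamma}\lesssim1 .
\end{equation}
Fix $T\ge1$. We apply lemma \ref{tame} with $L=T^{1-\theta/2}$ and $w(r)=r^\gamma\min(1,r/\Lambda(T))^{4\gamma/\theta}$. Since $w(2L)\lesssim1$, we have $\|v(1)\|_w\lesssim1$.

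Let $\tilde v$ be the inverse Fourier transform of $|\widehat v|$. Hardy's inequality for the weight $|y|^{\theta/2-2}$ gives
\[
\|v\|_{[k_L]}^2\lesssim L^{\theta/2-1}\|v\|_{H^1}^2
\]
and
\[
\big\|\xi\,\widehat{P_LV}\big\|_1\lesssim L^{\theta/2}\int|\xi|^{2-\theta/2-n}|\widehat\rho|\,d\xi\lesssim L^{\theta/2}\int|y|^{\theta/2-2}|\tilde v|^2dy\lesssim L^{\theta/2}\|v\|_{H^1}^2 .
\]
For $|\xi-\xi'|\le2L$ we have $|w(L+|\xi|)-w(L+|\xi'|)|\lesssim L^{-1}|\xi-\xi'|\,w(L+|\xi'|)$. The real potential $P_LV$ enters the energy estimate only through its commutator with the weight. With \eqref{tameest} and \eqref{gain} we obtain
\[
t\partial_t\|v\|_w\le CL^{\theta/2-1}t^{1-\theta}\|v\|_w .
\]
Since $L^{1-\theta/2}\ge T^{1-\theta}$, it follows that $\|v(T)\|_w\lesssim1$. This gives \eqref{tail}.

\step{$H^\gamma$ estimates away from $\cS$}
Call $\chi$ a cutoff if $0\le\chi\le1$, all its derivatives are bounded, and it is supported in some $\cO_r$. We claim that, for every cutoff and every $b>0$,
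\begin{equation}\label{Hg}
\|\chi v(t)\|_{H^\gamma}\lesssim t^b .
\end{equation}
By \eqref{tail} this holds with $b=\gamma$. Suppose it holds for all cutoffs with some $b\le\gamma$. Given $\chi$, take cutoffs $\chi_1,\chi_2$, equal to $1$ on uniform neighborhoods of the supports of $\chi,\chi_1$ respectively.

Let $Q=\langle\nabla\rangle^\gamma P_{\Lambda(t)}$. By \eqref{tail},
\[
\|\chi v\|_{H^\gamma}\lesssim\|Q\chi v\|_2+1,\qquad\|(t\partial_tQ)\chi v\|_2\lesssim1 .
\]
For $L=t^\e$ write
\begin{equation}\label{split}
V\chi v=V_1\chi v+\chi\,(k_L*|\chi_2v|^2)\chi_2v,\qquad V_1=P_LV+\chi_1\,k_L*\big((1-\chi_2^2)\rho\big).
\end{equation}
The potential $V_1$ is real, and $\|\partial^\alpha V_1\|_\infty\lesssim L^{1+|\alpha|}$. Hence $\|[Q,V_1]\chi v\|_2\lesssim L^{C_2}\|\chi v\|_{H^{\gamma-1}}$, with $C_2=C_2(n,\gamma)$. By \eqref{morrey}, $\|\chi_2v\|_{[k_L]}^2\lesssim L^{-2\d}$, so \eqref{tameest} bounds the other term. Finally, $t^{-1}\|Q[\Delta,\chi]v\|_2\lesssim t^{-\theta/4}\|\chi_2v\|_{H^\gamma}$.

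Interpolating $H^{\gamma-1}$ between $L^2$ and $H^\gamma$, we find
\[
t\partial_t\|Q\chi v\|_2\le C\big(1+t^{C_2\e+b(1-1/\gamma)}+t^{b-2\d\e}+t^{b-\theta/4}\big).
\]
Take $\e=b/(2C_2\gamma)$. This gives \eqref{Hg} with $(1-c)b$ in place of $b$, where $c=c(n,\gamma)>0$. Iteration proves the claim. Taking $L=1$ in \eqref{split}, we also get $\|V\chi v\|_{H^\gamma}\lesssim t^b$ for every $b>0$.

\step{$L^\infty$ estimate}
Fix $r>0$ and a cutoff $\chi$ equal to $1$ on $\cO_{r/2}$. Let $P=P_{t^{1/4}}$ and $g=P\chi v$. By the bounds just proved and Sobolev's inequality, the functions
\[
(1-P)\chi v,\qquad(1-P)(V\chi v),\qquad(t\partial_tP)\chi v,\qquad t^{-1}P(\chi\Delta v)
\]
are all $O(t^{-a})$ in $L^\infty$. By \eqref{morrey}, $V$ is bounded on $\cO_{r/2}$. So on this set $v=g+O(t^{-a})$ and
\[
t\partial_tg=-iVg+O(t^{-a}).
\]
As in \cite{HN,KP}, we remove the first term with an integrating factor. This gives a function $W_0$ on $\R^n\setminus\cS$, bounded on each $\cO_r$, such that
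\begin{equation}\label{W0}
v(t,y)\exp\Big(i\int_1^tV(t',y)\frac{dt'}{t'}\Big)=W_0(y)+O(t^{-a})\qquad\text{uniformly on each }\cO_r .
\end{equation}

\step{Identification of the phase}
Since $\cS$ is compact and $\dim_H\cS<1$, it can be covered by finitely many open balls whose radii $r_i$ have arbitrarily small sum. Split their union into disjoint sets $F_i$, with $F_i$ contained in the $i$-th ball. Then, uniformly in $t$,
\[
\Big(\sum_i\int_{F_i}\rho\Big)^2\le\sum_ir_i\cdot\sum_i\frac1{r_i}\Big(\int_{F_i}\rho\Big)^2\le4\,\cE(1)\sum_ir_i .
\]
With tightness and \eqref{W0}, this shows that $\rho(t)\to|W_0|^2$ in $L^1$. In particular $\|W_0\|_2=\|u_*\|_2$.

Let $V_\infty=|y|^{-1}*|W_0|^2$. Split $|y|^{-1}$ into an integrable kernel supported in $B_{r/2}$ and a bounded Lipschitz kernel. We treat the first by \eqref{W0}. The convolution of the second with $\rho$ has time derivative $O(t^{-3/2})$, by the continuity equation. Thus $V=V_\infty+O(t^{-a})$ on $\cO_r$. Consequently
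\[
\int_1^tV\frac{dt'}{t'}=V_\infty\log t+\Theta+O(t^{-a})
\]
for a real function $\Theta$. With $W=e^{-i\Theta}W_0$, \eqref{W0} becomes \eqref{asu}.

\step{The profile}
It remains to compare $v$ with $\widehat f=e^{i\Delta/2t}v$ on $\cO_r$. By \eqref{Hg}, $\|(e^{i\Delta/2t}-1)\chi v\|_\infty\lesssim t^{-a}$. By \eqref{tail},
\[
\|e^{i\Delta/2t}(1-P_\Lambda)(1-\chi)v\|_\infty\lesssim\Lambda^{n/2-\gamma}\le t^{-a}.
\]
Since $\Lambda/t\to0$, for large $t$ the kernel of $e^{i\Delta/2t}P_\Lambda$ is $O(\Lambda^n(\Lambda|y|)^{-q})$ on $|y|\ge r/2$, for every $q$, by nonstationary phase. So $e^{i\Delta/2t}P_\Lambda(1-\chi)v$ decays faster than any power of $t$ on $\cO_r$. Hence $\widehat f=v+O(t^{-a})$ there, and \eqref{asf} follows. \hfill$\Box$

\end{document}
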